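\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\allowdisplaybreaks

\title[Sharp bounds for decaying oscillatory potentials]{Sharp spectral bounds for Schr\"odinger operators with decaying oscillatory potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

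\begin{abstract}
We consider half-line Schr\"odinger operators whose potential is a sum of oscillating terms with $\ell^\alpha$ coefficients and $L^p$ envelopes of bounded variation. We prove that the set of positive energies with an unbounded solution has Hausdorff dimension at most $2(p-1)\alpha/(2+(p-2)\alpha)$, and that the absolutely continuous spectrum is preserved if $(p-1)\alpha\le2$. Both statements are optimal, already for products of a limit periodic function and a decaying function. This improves a theorem of Lukic and confirms his conjecture that the dimension depends on $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator $H=-d^2/dx^2+V$ on $L^2(0,\infty)$, with any self-adjoint boundary condition at $0$, and its canonical spectral measure $\mu$. Our potentials are real and bounded and tend to zero, so the essential spectrum is $[0,\infty)$. We examine the solutions of
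\begin{equation}\label{eq}
-u''+Vu=Eu
\end{equation}
through the set
\[
S=\{E>0\mid \text{\eqref{eq} has an unbounded solution}\}.
\]
Subordinacy theory \cite{GP,Be,St} shows that $\mu$ is equivalent to Lebesgue measure on $(0,\infty)\setminus S$, so $S$ carries any singular spectrum in $(0,\infty)$. We write $\Var(\gamma,I)$ for the variation of $\gamma$ on $I$, and $\Var\gamma$ if $I=(0,\infty)$.

\begin{thm}\label{T1}
Let $p\in[2,\infty)$ and $\alpha\in(0,1]$. Let $V$ be a real potential of the form
\begin{equation}\label{V}
V(x)=\sum_{k=1}^\infty c_ke^{i\phi_kx}\gamma_k(x),\qquad \phi_k\in\mathbb R,
\end{equation}
where
\[
\sup_k\Var\gamma_k<\infty,\qquad \sup_k\|\gamma_k\|_p<\infty,\qquad \sum_k|c_k|^\alpha<\infty .
\]
\begin{enumerate}[\rm(i)]
\item The Hausdorff dimension of $S$ is at most
\[
D=\frac{2(p-1)\alpha}{2+(p-2)\alpha}.
\]
\item If $(p-1)\alpha<2$ and $\alpha<1$, then $S$ has zero Lebesgue measure.
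\item If $(p-1)\alpha\le2$, then $[0,\infty)$ is an essential support of the absolutely continuous spectrum of $H$.
\end{enumerate}
\end{thm}

Neither the number $D$ nor the range in (iii) can be improved.

\begin{thm}\label{T2}
Let $p\in[2,\infty)$ and $\alpha\in(0,1]$. Consider potentials $V=\gamma W$, where $\gamma\ge0$ is an $L^p$ function of bounded variation and $W$ is a real limit periodic function with Fourier coefficients in $\ell^\alpha$.
\begin{enumerate}[\rm(i)]
\item For some such $V$, the set $S$ has Hausdorff dimension $\min(1,D)$.
\item If $(p-1)\alpha>2$, then for some such $V$, the operator $H$ has no absolutely continuous spectrum.
\end{enumerate}
\end{thm}

When the sum \eqref{V} is finite, so is $S$ \cite{L13}, and embedded eigenvalues do occur \cite{Kr,L13}. Infinite sums were first treated by Lukic \cite[Theorem 1.1]{L14}. For integer $p$, $\sup_k|\gamma_k|\in L^p$ and $(p-1)\alpha<1$, he proved that $\dim S\le(p-1)\alpha$ and deduced the conclusion of (iii). Lukic--Ong \cite{LO} obtained the same bound over a periodic background, with the $L^p$ condition in the form used here, and Gwaltney \cite{Gw} treated Dirac operators. We know of no earlier improvement of the bound or of the range.

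Lukic conjectured that the dependence of the dimension on $p$ is a real effect. Since $D$ increases strictly with $p$, Theorem~\ref{T2} confirms this. On the other hand, $D<(p-1)\alpha$ for every $p>2$, and $D<1$ exactly when $p\alpha<2$.

The question behind \cite{L14} was how fast an almost periodic function must be damped for the absolutely continuous spectrum to survive. In terms of the summability of its coefficients, our two theorems give the exact answer.

\begin{cor}
Let $p\in[2,\infty)$ and $\alpha\in(0,1]$. The conclusion of Theorem~\ref{T1}(iii) holds for all real $V=\gamma W$, with $\gamma\in L^p$ of bounded variation and $W$ almost periodic with Fourier coefficients in $\ell^\alpha$, if and only if $p\le1+2/\alpha$.
\end{cor}

\begin{remark}
We do not decide whether $|S|=0$ in the cases of (iii) not covered by (ii). Also, Theorem~\ref{T2}(i) is about $S$. The singular part of $\mu$ is carried by a set of dimension at most $D$, but it may obey a better bound.
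\end{remark}

Theorem~\ref{T1} rests on a reduction to a discrete system. For $E=\eta^2/4$, $\eta>0$, the vector $Y=(\frac{i\eta}2u+u',\frac{i\eta}2u-u')^t$ solves
\begin{equation}\label{sys}
Y'=i\begin{pmatrix}\eta/2-V/\eta&-V/\eta\\ V/\eta&-\eta/2+V/\eta\end{pmatrix}Y .
\end{equation}
Let $\cT(x,x')\in SU(1,1)$ be its transfer matrix from $x'$ to $x$. We also allow complex values $\zeta=\eta+iy$ in place of $\eta$, and write $f^*(\zeta)=\overline{f(\bar\zeta)}$.

A \emph{tree} is either empty or a triple $\tau=(k,\tau_1,\tau_2)$ consisting of a label $k\in\mathbb N$ and two trees. Let $|\tau|$ be its number of nodes, and let $c_\tau=\prod_{k\in\tau}c_k$ and $\phi_\tau=\sum_{k\in\tau}\phi_k$, with labels counted with multiplicity. Given $n\in\mathbb N$, let $\cB$ be the set of trees with $1\le|\tau|\le4n+5$. Then $\sum_{\tau\in\cB}|c_\tau|^\alpha<\infty$.

Lemma~\ref{Lw} below provides a positive function $w\in L^p$ of bounded variation and consecutive blocks $J_j=[x_j,x_{j+1}]$ of length $\ell_j=1/w(x_j)$. In terms of these, set
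\begin{gather*}
\sigma_\tau=w+\sum_{k\in\tau}|\gamma_k|,\qquad s_{\tau,j}=\min_{J_j}\sigma_\tau,\qquad R_{\tau,j}=\ell_j^{-1}+|\eta-\phi_\tau|,\\
v_{\tau,j}=\Var(w,J_j)+\sum_{k\in\tau}\Var(\gamma_k,J_j),\\
P_{0,j}=\sum_{\tau\in\cB}|c_\tau|\frac{v_{\tau,j}}{R_{\tau,j}},\qquad
P_{\tau,j}=|c_\tau|\frac{s_{\tau,j}}{R_{\tau,j}}\Bigl(1+\frac{R_{\tau,j}}{s_{\tau,j}}\Bigr)^{-n},\qquad
P_j=P_{0,j}+\sum_{\tau\in\cB}P_{\tau,j}.
\end{gather*}

\begin{lemma}\label{Lmain}
Let $V\not\equiv0$ be as in Theorem~\ref{T1}, with $p>2$ and continuous $\gamma_k$. Fix $n$ and a compact interval $I'\subset(0,\infty)$, and take $\varepsilon_0$ in Lemma~\ref{Lw} small enough. There are matrices $C_j(\eta)\in SU(1,1)$, bounded uniformly in $j$ and $\eta\in I'$, such that
\[
M_j:=C_{j+1}^{-1}\cT(x_{j+1},x_j)C_j=\frac1{\sqrt{1-\rho_j\rho_j^*}}
\begin{pmatrix}e^{i\psi_j/2}&0\\0&e^{-i\psi_j/2}\end{pmatrix}
\begin{pmatrix}1&\rho_j\\ \rho_j^*&1\end{pmatrix}.
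\]
For some $c>0$, the functions $\rho_j$ and $\psi_j=\psi_j^*$ are analytic on
$\Omega_j=\{\eta+iy\mid\eta\in I',\ |y|\le c/\ell_j\}$, and there:
\begin{enumerate}[\rm(i)]
\item $|\rho_j|\le1/2$ and $|\psi_j'-\ell_j|\le\ell_j/2$;
\item for $y\ge0$, the M\"obius maps of $M_j$ and $M_j^t$ send $\{|z|\le1\}$ into $\{|z|\le e^{-y\ell_j/2}\}$;
\item $|\rho_j(\eta+iy)|\le CP_j(\eta)$, with $C$ independent of $j$.
\end{enumerate}
\end{lemma}

Each term of $P_j$ contains only one small divisor, whereas the conditions in \cite{L14} involve products of up to $p-1$ of them. Resonant terms are not removed. We estimate them by orthogonality in $\eta$.

Several of our tools have a history. The conjugation is of Harris--Lutz type \cite{HL}, and the sum over trees is a regularized form of the recursion in \cite{L14}, from which we also take the idea of integrating $\alpha$-th powers against a Frostman measure. Square function estimates in the energy were used for decaying potentials by Christ--Kiselev \cite{CK} and Remling \cite{Re}; for variation norms in this role see \cite{Ly,OSTTW}. Part (iii) is a localized version of the sum rule method of Deift--Killip \cite{DK} and Killip \cite{Ki}, and almost analytic extensions were applied to monotone cocycles in \cite{AK}. The examples combine Pearson's sparse potentials \cite{Pe} with a slow sweep through resonance, related in spirit to \cite{La}.

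Lemma~\ref{Lmain} is proved in Sections~\ref{S2}--\ref{S3}, Theorem~\ref{T1} in Sections~\ref{S4}--\ref{S5}, and Theorem~\ref{T2} in Section~\ref{S6}.

\section{Preliminaries}\label{S2}

Through Section~\ref{S5}, constants in $\lesssim$ and $\approx$ may depend on $V$, the energy interval and fixed parameters, but not on block indices, trees, or the scale $\delta$.

The $\gamma_k$ tend to zero and are uniformly bounded, so the hypotheses of Theorem~\ref{T1} persist when $p$ is increased. As $D$ is continuous in $p$, we may assume $p>2$. Next, average \eqref{V} with its complex conjugate and replace each $\gamma_k(x)$ by $\int_x^{x+1}\gamma_k$. This keeps $V$ real, preserves the hypotheses, and changes $V$ by an $L^1$ function. Such a change affects neither $S$ nor, by trace class scattering theory, the essential support of the absolutely continuous spectrum. So we assume that the $\gamma_k$ are continuous and that $V\not\equiv0$. Let $\omega=\sum_k|c_k|\,|d\gamma_k|$, a finite measure without atoms.

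\begin{lemma}\label{Lw}
Let $\varepsilon_0>0$. There is a continuous positive function $w\in L^p$ of bounded variation, with $\sum_k|c_k\gamma_k|\le\varepsilon_0w$, for which the following holds. If $x_0$ is large, $\ell_j=1/w(x_j)$, $x_{j+1}=x_j+\ell_j$ and $J_j=[x_j,x_{j+1}]$, then
\begin{enumerate}[\rm(i)]
\item $\ell_j\ge1$, and $1/2\le\ell_jw\le2$ on $J_j$;
\item $\Var(w,J_j)+\omega(J_j)\lesssim1/\ell_j$;
\item $x_j-x_i\ge\frac12(j-i)^\vartheta\max_{i\le m\le j}\ell_m$ for $i<j$, where $\vartheta=\frac{p-2}{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting at $0$, cut off consecutive intervals $Q_i$ with $|Q_i|\,\omega(Q_i)=1$, until no mass remains. Let $t_1=\omega(Q_i)$ on $Q_i$ and $t_1=0$ elsewhere. Then $t_1$ has bounded variation and lies in $L^2$. So $t=t_1+\varepsilon_0^{-1}\sum|c_k\gamma_k|$ has bounded variation and lies in $L^p$. Define
\[
w(x)^{1-p}=\inf_{x'}\bigl(t(x')^{1-p}+|x-x'|\bigr).
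\]
Then $w\ge t$, and $w^{1-p}$ is $1$-Lipschitz.

Let $N(\lambda)$ be the number of components of $\{t>\lambda\}$, so that $\int_0^\infty N\le\Var t$. The set $\{w>\lambda\}$ is a union of intervals of radius at most $\lambda^{1-p}$ centered at the points of $\{t>\lambda\}$. Hence it has at most $N(\lambda)$ components, and its measure is at most $|\{t>\lambda\}|+2\lambda^{1-p}N(\lambda)$. Integration in $\lambda$ shows that $\Var w<\infty$ and $w\in L^p$. In particular $w\to0$.

On $J_j$ we have $|w^{1-p}-\ell_j^{p-1}|\le\ell_j$, which gives (i) because $p>2$. Also $|w'|\le w^p$, which gives the bound on $\Var(w,J_j)$. Each $Q_i$ that meets $J_j$ has $1/|Q_i|=\omega(Q_i)\le2/\ell_j$, so there are at most four of them, and (ii) follows.

For (iii), let $X=x_j-x_i$ and let $\lambda$ be the maximum. If $X\le\lambda^{p-1}/2$, then $\ell_m\ge\lambda/2$ for $i\le m\le j$, so $X\ge(j-i)\lambda/2$. Otherwise $X/\lambda\ge X^\vartheta/2\ge(j-i)^\vartheta/2$.
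\end{proof}

\begin{lemma}\label{Ldbar}
Let $f\in C_c^\infty(\mathbb R)$ satisfy $|f^{(m)}|\le C_m\lambda^m$ for all $m\ge0$, and let $h$ be analytic on $\supp f+i[0,c/\lambda]$. For every $k$,
\[
\Bigl|\int fh\,d\eta\Bigr|\lesssim\int_0^c\int_{\supp f}t^k\,|h(\eta+it/\lambda)|\,d\eta\,dt,
\]
with a constant depending only on $k$, $c$ and the $C_m$.
\end{lemma}

\begin{proof}
Let $\tilde f=\chi(\lambda y)\sum_{m\le k}f^{(m)}(\eta)(iy)^m/m!$, where $\chi$ is smooth, equals $1$ near $0$, and vanishes beyond $c$. Then $|\bar\partial\tilde f|\lesssim\lambda(\lambda y)^k$. Apply Stokes' theorem to $\tilde fh$.
\end{proof}

For a sequence $f=(f_j)$, let
\[
\|f\|_q=\sup\Bigl(\sum_m\Bigl|\sum_{j\in A_m}f_j\Bigr|^q\Bigr)^{1/q},
\]
the supremum being over families of disjoint finite intervals $A_m$ of integers. This is a norm, and $\|f\|_q\le\sum|f_j|$. We write $\|f\|_{q,A}=\|f1_A\|_q$.

\begin{lemma}\label{LY}
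Let $1<q<2$, and let $F_j$ be matrices with $\|F\|_q<\infty$. Then the products $U_{j+1}=(1+F_j)\cdots(1+F_0)$ are bounded.
\end{lemma}

\begin{proof}
Let $B_j=U_{j+1}-U_j=F_jU_j$. For a finite interval $A$,
\[
\sum_{j\in A}B_j=\Bigl(\sum_{j\in A}F_j\Bigr)U_{\min A}+\sum_{i<j,\ i,j\in A}F_jB_i .
\]
Young's inequality \cite{Yo} bounds the last sum by $C_q\|F\|_{q,A}\|B\|_{q,A}$. Since $\|F\|_{q,A}^q$ is superadditive in $A$, we obtain
\[
\|B\|_{q,[m,m']}\le\|F\|_{q,[m,\infty)}\bigl(\|U_m\|+(1+C_q)\|B\|_{q,[m,m']}\bigr).
\]
Superadditivity also gives $\|F\|_{q,[m,\infty)}\to0$. For large $m$, the norm $\|B\|_{q,[m,m']}$ is therefore bounded in $m'$.
\end{proof}

\section{Proof of Lemma~\ref{Lmain}}\label{S3}

We work with $\eta$ in an interval slightly larger than $I'$ and with $|y|\le c_0/\ell_j$, where $c_0$ is small depending on $n$. Constants in $O(\varepsilon_0)$ depend only on $n$ and this interval. By \eqref{sys}, the ratio $Z=Y_1/Y_2$ solves
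\begin{equation}\label{ric}
Z'=i\zeta Z-i\zeta^{-1}V(1+Z)^2 .
\end{equation}

Let $N=2n+2$ and $K_s(r)=r^{2N-1}/(r^{2N}+s^{2N})$. For $|\Im r|\le2c_0s$,
\begin{equation}\label{K}
|K_s(r)|\lesssim\frac1{s+|r|},\qquad|\partial_sK_s(r)|\lesssim\frac1{(s+|r|)^2},\qquad|1-rK_s(r)|\lesssim\Bigl(1+\frac{|r|}s\Bigr)^{-2N}.
\end{equation}
Set $h_{\emptyset,j}=1$, and for $\tau=(k,\tau_1,\tau_2)$ set
\[
h_{\tau,j}=\zeta^{-1}c_k\gamma_k(x_j)K_{\sigma_\tau(x_j)}(\zeta-\phi_\tau)\,h_{\tau_1,j}h_{\tau_2,j}.
\]
Our approximate solution of \eqref{ric} on $J_j$ is
\[
z_j(x)=\sum_{1\le|\tau|\le N}h_{\tau,j}e^{i\phi_\tau x}.
\]
Since $\sum|c_k\gamma_k|\le\varepsilon_0w$ and $w\le\sigma_\tau$, induction on $|\tau|$ gives
\begin{equation}\label{small}
\sum_{1\le|\tau|\le N}|h_{\tau,j}|=O(\varepsilon_0).
\end{equation}
Write $\tau'\preceq\tau$ if $\tau'$ is the subtree rooted at a node of $\tau$. Up to the factor $c_\tau\zeta^{-|\tau|}$, the coefficient $h_{\tau,j}$ is a product over $\tau'\preceq\tau$ of factors $\gamma_kK_{\sigma_{\tau'}}(\zeta-\phi_{\tau'})$ with $|\gamma_k|\le\sigma_{\tau'}$. So \eqref{K} gives
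\begin{align}
|h_{\tau,j}|&\lesssim|c_\tau|\prod_{\tau'\preceq\tau}\Bigl(1+\frac{R_{\tau',j}}{\sigma_{\tau'}(x_j)}\Bigr)^{-1},\label{h1}\\
|h_{\tau,j+1}-h_{\tau,j}|&\lesssim|c_\tau|\sum_{\tau'\preceq\tau}\frac{v_{\tau',j}}{R_{\tau',j}}.\label{h2}
\end{align}
We will use two further facts. First, for fixed $\tau'$, the sum of $|c_\tau|$ over $\tau\in\cB$ with $\tau'\preceq\tau$ is $\lesssim|c_{\tau'}|$. Second, $s\mapsto s(1+R/s)^{-n}$ is Lipschitz uniformly in $R$, so replacing $s_{\tau,j}$ by $\sigma_\tau(x_j)$ in $P_j$ only produces an error $\lesssim P_{0,j}$.

\begin{lemma}\label{Ldev}
Let $Z$ solve \eqref{ric} with $Z(x_j)=z_j(x_j)$. Then $|Z(x_{j+1})-z_{j+1}(x_{j+1})|\lesssim P_j$.
\end{lemma}

\begin{proof}
By \eqref{h2}, $|z_{j+1}-z_j|\lesssim P_{0,j}$, so it suffices to estimate $z_j-Z$. We have $\int_{J_j}|V|\le2\varepsilon_0$, hence $Z=O(\varepsilon_0)$ on $J_j$. Moreover,
\[
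(z_j-Z)'=\bigl(i\zeta-i\zeta^{-1}V(2+z_j+Z)\bigr)(z_j-Z)+e,
\]
where $e=z_j'-i\zeta z_j+i\zeta^{-1}V(1+z_j)^2$. The integrating factor is $e^{-i\zeta(x-x_j)}$ times a function whose size and variation on $J_j$ are bounded. Integration by parts gives
\begin{equation}\label{dev}
|z_j(x_{j+1})-Z(x_{j+1})|\lesssim\sup_{x\in J_j}\Bigl|\int_{x_j}^xe^{-i\zeta(x'-x_j)}e(x')\,dx'\Bigr| .
\end{equation}
By the definition of $h_{\tau,j}$,
\[
e=\frac i\zeta\sum_{\substack{\tau=(k,\tau_1,\tau_2)\\|\tau_1|,|\tau_2|\le N}}c_kh_{\tau_1,j}h_{\tau_2,j}\,e^{i\phi_\tau x}\bigl[(\gamma_k(x)-\gamma_k(x_j))+\chi_\tau\gamma_k(x_j)\bigr].
\]
Here $\chi_\tau=1-(\zeta-\phi_\tau)K_{\sigma_\tau(x_j)}(\zeta-\phi_\tau)$ if $|\tau|\le N$, and $\chi_\tau=1$ otherwise.

A term $e^{i\phi_\tau x}g(x)$ contributes $\lesssim(\sup_{J_j}|g|+\Var(g,J_j))/R_{\tau,j}$ to \eqref{dev}. So the terms with $\gamma_k(x)-\gamma_k(x_j)$ contribute $\lesssim P_{0,j}$. The terms with $\chi_\tau$ and $|\tau|\le N$ contribute $\lesssim P_j$, by \eqref{K}.

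In the remaining terms, one of $\tau_1,\tau_2$ has at least $n+1$ nodes. We use $1/R_{\tau,j}\le\ell_j$ and $\ell_j\sum|c_k\gamma_k(x_j)|\le\varepsilon_0$, and we bound every factor in \eqref{h1} by the largest one. The contribution is then
\[
\lesssim\sum_{n+1\le|\tau|\le N}|h_{\tau,j}|\lesssim\sum_{\tau'\in\cB}|c_{\tau'}|\Bigl(1+\frac{R_{\tau',j}}{\sigma_{\tau'}(x_j)}\Bigr)^{-n-1}\lesssim P_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lmain}]
Set
\begin{equation}\label{C}
C(z)=(1-zz^*)^{-1/2}\begin{pmatrix}1&z\\z^*&1\end{pmatrix},
\end{equation}
and $C_j=C(z_j(x_j))$. By \eqref{small} and $\int_{J_j}|V|\le2\varepsilon_0$,
\[
M_j=\begin{pmatrix}a_j&b_j\\b_j^*&a_j^*\end{pmatrix}=\diag(e^{i\zeta\ell_j/2},e^{-i\zeta\ell_j/2})+O(\varepsilon_0).
\]
This has the stated form, with $\rho_j=b_j/a_j=O(\varepsilon_0)$ and $\psi_j=\zeta\ell_j+O(\varepsilon_0)$. For $c=c_0/2$ and small $\varepsilon_0$, Cauchy's estimate gives (i).

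If $|z|=1$, each of the two M\"obius maps in (ii) sends $z$ to $z\exp(i\zeta\ell_j+ig(\zeta))$, where $g=O(\varepsilon_0)$ is analytic and is real for real $\zeta$. Cauchy's estimate gives $|\Im g|\le y\ell_j/2$, and (ii) follows from the maximum principle in $z$.

Finally, $b_j/a_j^*$ is the image of $0$ under $M_j$. This equals $(Z-z_{j+1})/(1-z_{j+1}^*Z)$ at $x_{j+1}$, so Lemma~\ref{Ldev} gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{T1}(i) and (ii)}\label{S4}

Let $I$ be a compact interval in the interior of $I'$. For (i), let $D<d<1$ and let $\nu$ be a measure on $I$ with $\nu(Q)\le|Q|^d$ for all intervals $Q$. For (ii), let $d=1$ and let $\nu$ be Lebesgue measure on $I$. In both cases $d>\alpha$. By Frostman's lemma, it suffices to show that all solutions are bounded for $\nu$-a.e.\ $\eta$.

Fix $\epsilon>0$, small in terms of $p,\alpha,d$. Take $n\ge p/\epsilon$, and take $q\in(1,2)$ with $(p-1)(2/q-1)<\epsilon$. Let $\Psi_j=\psi_0+\dots+\psi_{j-1}$. For real $\eta$, the product $M_j\cdots M_0$ equals a diagonal unitary matrix times
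\[
\prod_{m\le j}(1-|\rho_m|^2)^{-1/2}\,(1+F_j)\cdots(1+F_0),\qquad F_m=\begin{pmatrix}0&\rho_me^{-i\Psi_m}\\ \bar\rho_me^{i\Psi_m}&0\end{pmatrix}.
\]
Transfer matrices within a block are uniformly bounded. By Lemma~\ref{LY}, it is therefore enough to prove
\begin{equation}\label{goal}
\bigl\|(\rho_je^{-i\Psi_j})_j\bigr\|_q<\infty\qquad\text{for $\nu$-a.e.\ }\eta,
\end{equation}
since this also implies $\sum|\rho_j|^2<\infty$.

\begin{lemma}\label{LB}
Let $g_j$ be finitely many functions, analytic on $\Omega_j$, with $|g_j(\eta+iy)|\le G_j(\eta)$. Then
\[
\int_I\Bigl|\sum_jg_je^{-i\Psi_j}\Bigr|^2d\eta\lesssim\sum_j\int_{I'}G_j^2\,d\eta .
\]
\end{lemma}

\begin{proof}
Insert a smooth cutoff $f\ge1_I$ supported in $I'$ and expand the square. For $i<j$, let $\lambda=\max_{i\le m\le j}\ell_m$. The function $g_ig_j^*e^{i(\Psi_j-\Psi_i)}$ is analytic for $0\le y\le c/\lambda$. By Lemma~\ref{Lmain}(i), it is bounded there by $G_iG_je^{-y(x_j-x_i)/2}$. Lemma~\ref{Ldbar} with large $k$ and Lemma~\ref{Lw}(iii) bound its integral against $f$ by a constant times $(j-i)^{-2}\|G_i\|_{L^2(I')}\|G_j\|_{L^2(I')}$. Now sum over $i$ and $j$.
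\end{proof}

We next split $\rho_j$ according to the terms of $P_j$. Let $\tilde P_{0,j},\tilde P_{\tau,j},\tilde P_j$ be obtained from $P_{0,j},P_{\tau,j},P_j$ by replacing $R_{\tau,j}$ with $(\ell_j^{-2}+(\zeta-\phi_\tau)^2)^{1/2}$. After decreasing $c$, these functions are analytic on $\Omega_j$, have argument in $[-\pi/4,\pi/4]$, and are comparable in modulus to the original ones. Thus
\[
\rho_j=\rho_{0,j}+\sum_{\tau\in\cB}\rho_{\tau,j},\qquad\rho_{0,j}=\rho_j\tilde P_{0,j}/\tilde P_j,\qquad\rho_{\tau,j}=\rho_j\tilde P_{\tau,j}/\tilde P_j,
\]
with analytic terms satisfying $|\rho_{0,j}|\lesssim P_{0,j}$ and $|\rho_{\tau,j}|\lesssim P_{\tau,j}$.

\begin{lemma}\label{Lscale}
For $\tau\in\cB$ and $\delta\in2^\Z$, let $\cJ=\{j\mid\delta\le s_{\tau,j}<2\delta\}$, and let $f^{\tau,\delta}_j=\rho_{\tau,j}e^{-i\Psi_j}1_\cJ(j)$. There is $\epsilon'>0$, independent of $\tau$ and $\delta$, such that
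\[
\int\|f^{\tau,\delta}\|_q^\alpha\,d\nu\lesssim|c_\tau|^\alpha\delta^{\epsilon'}.
\]
\end{lemma}

\begin{proof}
Write $f=f^{\tau,\delta}$, and write $\ell(\cJ')=\sum_{j\in\cJ'}\ell_j$ for $\cJ'\subset\cJ$. The functions $\sigma_\tau$ are uniformly bounded in $L^\infty$, in $L^p$ and in variation. So $\cJ$ is empty unless $\delta\lesssim1$. For $j\in\cJ$ we have $\ell_j\ge1/(4\delta)$ and $\sigma_\tau\ge\delta$ on $J_j$, whence
\[
\ell(\cJ)\lesssim\delta^{-p},\qquad\#\cJ\lesssim\delta^{1-p}.
\]
Let $B=\{\eta\in I\mid|\eta-\phi_\tau|\le\delta^{1-\epsilon}\}$. Off $B$ we have $\sum_j|f_j|\lesssim|c_\tau|\delta^{1-p+n\epsilon}\lesssim|c_\tau|\delta$, which is acceptable. On $B$ we will use H\"older's inequality in the form
\begin{equation}\label{hol}
\int_Bg^\alpha\,d\nu\lesssim\delta^{(1-\epsilon)d(1-\alpha/2)}\Bigl(\int g^2\,d\nu\Bigr)^{\alpha/2}.
\end{equation}

We first pass from sums to variation norms. Suppose that $\cJ_0\subset\cJ$ and that $\int|\sum_{j\in\cJ'}f_j|^2d\nu\le A\,\ell(\cJ')$ for all $\cJ'\subset\cJ_0$. We claim that
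\begin{equation}\label{RM}
\int\|f\|_{q,\cJ_0}^2\,d\nu\lesssim\delta^{-\epsilon}A\,\ell(\cJ_0).
\end{equation}
Number the $K$ elements of $\cJ_0$ consecutively. Every interval is a disjoint union of dyadic intervals, with at most two from each of $O(\log2K)$ generations. Hence
\[
\|f\|_{q,\cJ_0}\le2K^{1/q-1/2}\sum_{\text{generations}}\Bigl(\sum_{\cJ'\text{ in the generation}}\Bigl|\sum_{j\in\cJ'}f_j\Bigr|^2\Bigr)^{1/2},
\]
and \eqref{RM} follows from the choice of $q$.

Since $|\rho_{\tau,j}|\lesssim|c_\tau|\delta/R_{\tau,j}$ and $\int R_{\tau,j}^{-2}\,d\eta=2\ell_j$, Lemma~\ref{LB} gives
\begin{equation}\label{L2}
\int_I\Bigl|\sum_{j\in\cJ'}f_j\Bigr|^2d\eta\lesssim|c_\tau|^2\delta^2\ell(\cJ').
\end{equation}

\emph{The case $d=1$.} By \eqref{RM} and \eqref{L2}, $\int\|f\|_q^2\,d\nu\lesssim|c_\tau|^2\delta^{2-p-\epsilon}$. Then \eqref{hol} gives the lemma, with exponent $1-(p-1)\alpha/2-O(\epsilon)>0$.

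\emph{The case $d<1$.} Let $L=\delta^{1-p}$. There are $O(1/\delta)$ indices $j\in\cJ$ with $\ell_j>L$. Their total contribution to $\|f\|_q$ is $\lesssim|c_\tau|/|\eta-\phi_\tau|$, and
\[
\int_B|\eta-\phi_\tau|^{-\alpha}d\nu\lesssim\delta^{(1-\epsilon)(d-\alpha)}.
\]
So we may remove these indices from $\cJ$.

Because $\sigma_\tau$ has bounded variation, only $O(1/\delta)$ components of $\{\sigma_\tau>\delta/2\}$ meet $\{\sigma_\tau\ge\delta\}$. Their total length is $O(\delta^{-p})$, so they are covered by $O(1/\delta)$ intervals of length $L$. Hence $\cJ$ splits into $O(1/\delta)$ groups, the blocks of each group lying in one interval of length $2L$.

Let $\cJ'$ be a subset of a group, and let $F=e^{i\Psi_{\min\cJ'}}\sum_{j\in\cJ'}f_j$. Only blocks inside that interval enter $F$. So $F$ is analytic for $|y|\le c/(2L)$, and $|F|\lesssim|c_\tau|\delta\,\ell(\cJ')$ there. Partition $I$ into intervals $Q$ whose length is a small constant times $\delta^\epsilon/L$. On each $Q$, the function $F$ differs from a Taylor polynomial of degree $k-1$ by $O(\delta^{k\epsilon}|c_\tau|\delta\,\ell(\cJ'))$. All norms on polynomials of fixed degree are equivalent, so
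\[
\sup_Q|F|^2\lesssim\frac1{|Q|}\int_Q|F|^2d\eta+\delta^{2k\epsilon}|c_\tau|^2\delta^2\ell(\cJ')^2.
\]
Take $2k\epsilon\ge p$, multiply by $\nu(Q)\le|Q|^d$, and sum over $Q$. By \eqref{L2} and $\ell(\cJ')\le2L$,
\[
\int|F|^2d\nu\lesssim\delta^{-\epsilon}L^{1-d}|c_\tau|^2\delta^2\ell(\cJ').
\]
Apply \eqref{RM} to each group, and sum over the groups by the Cauchy--Schwarz inequality:
\[
\int\|f\|_q^2\,d\nu\lesssim\delta^{-1-2\epsilon}L^{1-d}|c_\tau|^2\delta^{2-p}=|c_\tau|^2\delta^{(p-1)(d-2)-2\epsilon}.
\]
Now \eqref{hol} gives the lemma, with exponent
\[
d\Bigl(1+\frac{(p-2)\alpha}2\Bigr)-(p-1)\alpha-O(\epsilon).
\]
This is positive for small $\epsilon$ because $d>D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i) and (ii)]
The sums $\sum_jv_{\tau,j}$ are bounded uniformly in $\tau$, so $\sum_j|\rho_{0,j}|\lesssim\sum_\tau|c_\tau|/|\eta-\phi_\tau|$. Since $\alpha\le1$ and $\alpha<d$,
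\[
\int\bigl\|(\rho_je^{-i\Psi_j})_j\bigr\|_q^\alpha d\nu\lesssim\sum_{\tau\in\cB}\Bigl(\int\frac{|c_\tau|^\alpha\,d\nu}{|\eta-\phi_\tau|^\alpha}+\sum_{\delta\lesssim1}\int\|f^{\tau,\delta}\|_q^\alpha\,d\nu\Bigr)\lesssim\sum_{\tau\in\cB}|c_\tau|^\alpha<\infty.
\]
This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{T1}(iii)}\label{S5}

By increasing $p$, we may assume $p=1+2/\alpha\ge3$. Take $n\ge p$, and let $I$ be as in Section~\ref{S4}. By the Hardy--Littlewood maximal inequality,
\begin{equation}\label{max}
\sup_{r>0}\frac1r\sum_{\tau\in\cB,\ |\eta-\phi_\tau|\le r}|c_\tau|^\alpha
\end{equation}
is finite for a.e.\ $\eta$. Let $G\subset I$ be a compact set on which \eqref{max} is bounded, and let $G_j=\{\eta\mid\dist(\eta,G)\le4/\ell_j\}$. Taking $x_0$ large, we have $G_j\subset I'$.

\begin{lemma}\label{Lsq}
$\sum_j\int_{G_j}P_j^2\,d\eta<\infty$.
\end{lemma}

\begin{proof}
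Let $m_j=\Var(w,J_j)+\omega(J_j)$. Then $\sum m_j<\infty$ and $\sum_\tau|c_\tau|v_{\tau,j}\lesssim m_j$. Minkowski's inequality and Lemma~\ref{Lw}(ii) give $\int P_{0,j}^2\,d\eta\lesssim\ell_jm_j^2\lesssim m_j$.

For the other terms, drop the index $j$ on $R$ and $s$. For $\eta\in G_j$ and $r\ge1/\ell_j$, the bound on \eqref{max} gives $\sum_{R_\tau\le r}|c_\tau|^\alpha\lesssim r$. It follows that
\[
\sum_\tau\frac{|c_\tau|^\alpha}{\ell_jR_\tau^2}\lesssim1,\qquad|c_\tau|^{2-2\alpha}\lesssim R_\tau^{2/\alpha-2}=R_\tau^{p-3}.
\]
By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_\tau P_{\tau,j}\Bigr)^2\lesssim\ell_j\sum_\tau|c_\tau|^\alpha s_\tau^2R_\tau^{p-3}(1+R_\tau/s_\tau)^{-2n}\quad\text{on }G_j.
\]
The integral of the right side in $\eta$ is $\lesssim\sum_\tau|c_\tau|^\alpha\ell_js_{\tau,j}^p$. Finally, $\sum_j\ell_js_{\tau,j}^p\le\|\sigma_\tau\|_p^p\lesssim1$.
\end{proof}

For a finite interval of integers $A=[m,m']$, let $M_A=M_{m'}\cdots M_m$, and let $a_A$ be its upper left entry. For real $\eta$, set $\cL_A=\log|a_A|\ge0$. For empty $A$, let $M_A=1$.

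\begin{lemma}\label{Lent}
$\sup_A\int_G\cL_A\,d\eta<\infty$.
\end{lemma}

\begin{proof}
Choose smooth functions $0\le\chi_m\le1$ that equal $1$ within distance $2^{-m}$ of $G$, vanish at distance at least $2^{1-m}$, and satisfy $|\chi_m^{(k)}|\le C_k2^{mk}$. Put $f_j=\chi_m$ when $2^m\le\ell_j<2^{m+1}$. Then $1_G\le f_j\le1_{G_j}$, and $f_j\le f_i$ whenever $\ell_i\le\ell_j$.

Given $A$, let $j=j(A)\in A$ maximize $\ell_j$. Let $A_-$ and $A_+$ be the parts of $A$ to the left and to the right of $j$. Using the M\"obius action, set
\[
z_-=M_{A_-}(0),\qquad z_0=M_j(z_-),\qquad z_+=M_{A_+}^t(0).
\]
Computing the lower right entry of $M_{A_+}M_jM_{A_-}$ gives
\[
a_A^*=a_{A_+}^*a_{A_-}^*a_j^*(1+\rho_j^*z_-)(1+z_+z_0).
\]
Hence, for real $\eta$,
\begin{equation}\label{split}
\cL_A=\cL_{A_+}+\cL_{A_-}+\log|a_j|+\Re h,\qquad h=\log(1+\rho_j^*z_-)+\log(1+z_+z_0).
\end{equation}

Since $\ell_j$ is maximal, every $M_i$ with $i\in A$ is analytic on $\Omega_j$. Let $y=t/\ell_j$ with $0<t\le c$. Lemma~\ref{Lmain}(ii) gives $|z_\pm|\le1$ and $|z_0|\le e^{-t/2}$. So $h$ is analytic on the upper half of $\Omega_j$.

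By Lemma~\ref{Lmain}(i) and (iii), the images of a point $|z|\le1$ under $M_i$ and $M_i^t$ have modulus at most $e^{-y\ell_i/2}|z|+CP_i(\eta)$. Iterating this and using Lemma~\ref{Lw}(iii), we find
\[
|z_\pm|+|z_0|+|\rho_j^*|\lesssim\Sigma:=\sum_{i\in A}P_i(\eta)e^{-t|i-j|^\vartheta/4},\qquad\text{and so}\qquad|h|\lesssim\Sigma^2/t .
\]
For large $k$ we have $t^{k-1}\Sigma^2\lesssim\sum_{i\in A}(1+|i-j|)^{-2}P_i^2$. Also $\log|a_j|\lesssim P_j^2$, and $G_j\subset G_i$ for $i\in A$. Lemma~\ref{Ldbar} and \eqref{split} therefore give
\[
\int f_j\cL_A\le\int f_j\cL_{A_+}+\int f_j\cL_{A_-}+C\sum_i(1+|i-j|)^{-2}\int_{G_i}P_i^2 .
\]
Because $\cL_{A_\pm}\ge0$, we may replace $f_j$ on the right by the larger functions $f_{j(A_\pm)}$, and then repeat the argument for $A_\pm$. Each $j\in A$ is removed exactly once. Thus $\int_G\cL_A\lesssim\sum_i\int_{G_i}P_i^2$, which is finite by Lemma~\ref{Lsq}.
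\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
Suppose that the density of $\mu$ vanishes on a subset of $(0,\infty)$ of positive measure. Then we can choose $I$ and $G$ as above with $|G|>0$ and $\mu(K)=0$, where $K=\{\eta^2/4\mid\eta\in G\}$.

Let $u(x,E)$ be the normalized real solution that obeys the boundary condition. Carmona's formula (\cite{Ca}; see \cite[(3.12)--(3.13)]{LS}) states that
\[
\frac{dE}{\pi\,(u(x,E)^2+u'(x,E)^2)}\longrightarrow d\mu\quad\text{vaguely as }x\to\infty .
\]
At $x=x_{m+1}$, this density is $\gtrsim\exp(-2\cL_{[0,m]})$ on $K$. Since $K$ is compact, Jensen's inequality and Lemma~\ref{Lent} give
\[
\mu(K)\gtrsim\limsup_{m\to\infty}|G|\exp\Bigl(-\frac2{|G|}\int_G\cL_{[0,m]}\,d\eta\Bigr)>0,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S6}

The notation of Sections~\ref{S2}--\ref{S5} is no longer in force, except for \eqref{ric} and \eqref{C}. Our building block is a periodic potential in which a slow term sweeps the local frequency of the solutions through one of many weak resonances.

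Fix smooth real $1$-periodic functions $\chi_1,\chi_2$ as follows. The function $\chi_1$ is odd, and $\chi_1(\xi)=\xi-\frac12$ on $[\frac14,\frac34]$. The function $\chi_2$ is even, equals $1$ on $[\frac38,\frac58]$, and vanishes on $[0,1]\setminus(\frac14,\frac34)$.

Fix a compact interval $I\subset(0,\infty)$ and a smooth real odd function $W_0$ of period $T_0$. Fix also a finite union $I_0\subset I$ of compact intervals disjoint from $(2\pi/T_0)\Z$. We let $\delta\to0$, with parameters
\[
\Gamma=\delta^{1-\kappa},\qquad T\approx\delta^{-\kappa_1},\quad T\in T_0\Z,\qquad\beta\approx\delta^{\kappa_2},\qquad\Delta\in(2\pi/T)\Z,
\]
where $0<\kappa<\frac12$, $\kappa_1>1$ and $\kappa_2>0$ are fixed. Constants may depend on all the fixed data, but not on $\delta$. Put $X=(T/\delta)^{1/2}$, $\lambda=\beta/X$ and $\Phi=I\cap\Delta\Z$. Define the $T$-periodic potential
\[
V_*(x)=\Gamma W_0(x)+\delta\chi_1(x/T)+U(x),\qquad U(x)=\lambda\chi_2(x/T)\sum_{\phi\in\Phi}\sin\phi x .
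\]

\begin{lemma}\label{Lsweep}
There are $c_I,C_I>0$, depending only on $I$, with the following property. Let $C_I\delta\le\Delta\le1$. Call $[\phi-c_I\delta,\phi+c_I\delta]$ a \emph{window} if $\phi\in\Phi$ and this interval lies in $I_0$. Uniformly for $\eta$ in the windows, the transfer matrix of $V_*$ over a period satisfies
\[
\cT(T,0)=C\begin{pmatrix}a&b\\\bar b&\bar a\end{pmatrix}C^{-1},\qquad C=1+O(\Gamma),\quad|b|\approx\beta,\quad\partial_\eta\arg a=\bigl(\tfrac12+o(1)\bigr)T,
\]
with $C\in SU(1,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: removing the first two terms of $V_*$.} We use smooth functions of $(x,\xi)$ with periods $T_0$ and $1$, to be evaluated at $\xi=x/T$. Bounds on them hold in every $C^k$ norm. Fix $m$ with $T\Gamma^m=o(\beta)$, and let $q=(\Gamma W_0(x)+\delta\chi_1(\xi))/\eta$.

For $\eta\in I_0$, the operator $i\eta-\partial_x$ has a bounded inverse on $T_0$-periodic functions. Starting from $z=0$, iterate
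\[
z\mapsto(i\eta-\partial_x)^{-1}\bigl[T^{-1}\partial_\xi z+iq(1+z)^2\bigr].
\]
Each step gains a factor $O(\Gamma)$. After finitely many steps we obtain $z=O(\Gamma)$, with $\partial_\eta z=O(\Gamma)$, which solves \eqref{ric} for the potential $\eta q$ up to an error $O(\Gamma^m)$. We take $C=C(z(0,0))$.

If $Z$ solves \eqref{ric} for $V_*$ and $|Z|<1$, then $Z_1=(Z-z)/(1-\bar zZ)$ solves
\[
Z_1'=i\Omega Z_1-\frac{iU}\eta\,\frac{(1+z)^2}{1-|z|^2}+O(|U||Z_1|+\Gamma^m),\qquad\Omega=\eta-2q(1+\Re z).
\]
Since $W_0$ has mean zero, the mean of $\Omega$ in $x$ is
\[
\Omega_0(\xi)=\eta-2\delta\chi_1(\xi)/\eta+O(\Gamma^2),\qquad\text{and}\quad\Gamma^2=o(\delta).
\]
Let $\Theta(x)=\int_0^x\Omega_0(x'/T)\,dx'$. Iterating $\Xi\mapsto\partial_x^{-1}(\Omega-\Omega_0-T^{-1}\partial_\xi\Xi)$ on functions of mean zero in $x$, we find a real $\Xi=O(\Gamma)$ with $\frac d{dx}(\Theta+\Xi)=\Omega+O(\Gamma^m)$. Then $Z_2=Z_1e^{-i(\Theta+\Xi)}$ solves
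\begin{equation}\label{Z2}
Z_2'=g+O(|U||Z_2|+\Gamma^m),\qquad g=-\frac i\eta\,U(x)A(x,x/T)e^{-i\Theta(x)},
\end{equation}
where $A=1+O(\Gamma)$. The exact flow of $Z_2$ consists of hyperbolic isometries of the unit disc.

\emph{Step 2: an approximate solution of \eqref{Z2}.} Expand $A$ in a Fourier series in $x$. Then $g$ is a sum of terms
\[
\lambda A_{l,\pm}(x/T)\exp\bigl(i(\pm\phi+2\pi l/T_0)x-i\Theta(x)\bigr),\qquad l\in\Z,\ \phi\in\Phi .
\]
On $[0,T]$ they are supported in $[T/4,3T/4]$. The amplitudes have $C^1$ norm $\lesssim\epsilon_l$, where $\epsilon_0=1$ and $\epsilon_l=\Gamma l^{-2}$ for $l\ne0$. On $[T/4,3T/4]$ we have $|\Theta''|\approx X^{-2}$. If $C_I$ is large, then also $|\Theta'-\eta|\le\Delta/8$.

For each term, let $x_*\in[T/4,3T/4]$ minimize the absolute value of the derivative of its phase. Take the antiderivative of the term that vanishes at $0$ and at $T$ and has a jump at $x_*$. Let $F$ be the sum of these antiderivatives. We estimate them by van der Corput's lemmas \cite[Ch.~VIII]{Ste}.

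For each $l$ and each sign, at most one frequency $\pm\phi+2\pi l/T_0$ lies at distance less than $\Delta/2$ from $\eta$. The antiderivative of that term is
\[
O\bigl(\lambda\epsilon_lX^2/(X+|x-x_*|)\bigr).
\]
For all other terms, the first derivative test bounds the suprema of the antiderivatives by a total of $O(\lambda\delta^{-1}\log(1/\delta))$. This is $o(\beta)$, since $\lambda/\delta=\beta(\delta T)^{-1/2}$.

The main term is the one with $l=0$ and $|\eta-\phi|\le c_I\delta$. If $c_I$ is small, its phase is stationary at a point where $\chi_2=1$. Stationary phase, with large parameter $\delta T$, shows that its jump has modulus $\approx\lambda X=\beta$. All the other jumps add up to $O(\Gamma\beta)+o(\beta)=o(\beta)$.

The modulus of the Dirichlet kernel $\sum_{\phi\in\Phi}e^{i\phi x}$ has period $2\pi/\Delta\lesssim X$. So $|U|$ has mean $O(\lambda\log(1/\delta))$ on every interval of length $X$. We conclude that
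\[
\sup|F|\lesssim\beta,\qquad\int_0^T|U||F|\,dx\lesssim\lambda^2X^2\log^2(1/\delta)=o(\beta).
\]

\emph{Step 3: conclusion.} Let $Z_2(0)=0$. Since the flow is isometric, the hyperbolic distance from $Z_2$ to $F$ changes by at most a constant times the integral of the error in \eqref{Z2} along $F$, plus the jumps of $F$. Apart from the main jump, these total $o(\beta)$. Hence $|Z_2|\lesssim\beta$ on $[0,T]$. Since $F(T)=0$, we also get $|b/a|=|Z_2(T)|\approx\beta$.

In particular, $\cT(x,0)$ is within $o(1)$ of a diagonal unitary matrix for $0\le x\le T$. We have $\sup|V_*|\lesssim\Gamma+\lambda/\delta=o(1)$. So the $\eta$-derivative of the coefficient matrix in \eqref{sys} is $\frac i2\diag(1,-1)+o(1)$. Duhamel's formula gives
\[
\cT(T,0)^{-1}\partial_\eta\cT(T,0)=\tfrac{iT}2\diag(1,-1)+o(T).
\]
Together with $\partial_\eta C=O(\Gamma)$, this proves the last claim.
\end{proof}

We build $V=\gamma W$ in stages. At each stage, $W_0$ is the sum of the periodic functions chosen so far; initially $W_0=0$ and $T_0=1$. We add to it
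\[
W_*=\Gamma^{-1}\bigl(\delta\chi_1(\cdot/T)+U\bigr),
\]
which is smooth, odd and $T$-periodic. To the right of all previous stages, we set $\gamma=\Gamma$ on $M$ \emph{pieces}. These are intervals of length $nT$ with endpoints in $T\Z$, separated by gaps where $\gamma=0$. On the pieces, $\gamma(W_0+W_*)=V_*$.

The \emph{cost} of a stage is the sum of its contributions to $\Var\gamma$, to $\|\gamma\|_p^p$, and to the sum of the $\alpha$-th powers of the Fourier coefficients of $W$. Since $\chi_1,\chi_2$ are smooth, the cost is
\begin{equation}\label{cost}
\lesssim M\Gamma+MnT\,\Gamma^p+\delta^{\kappa\alpha}\bigl(1+\Delta^{-1}(\lambda/\delta)^\alpha\bigr).
\end{equation}
In both constructions, $\kappa=\epsilon/(2p)$ for a small $\epsilon>0$, and \eqref{cost} tends to zero with $\delta$.

We take the cost of the $m$-th stage to be less than $2^{-m}$. We also take it so small that adding $W_*$ changes the transfer matrix across each earlier stage by at most $2^{-m}$, on the interval $I$ used at that stage. Then $\gamma$ and $W$ belong to the class in Theorem~\ref{T2}. Moreover, the lower bounds below on transfer matrices across stages hold for the final potential, up to an additive error of $1$.

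\begin{proof}[Proof of Theorem~\ref{T2}(i)]
Let $I=[1,2]$ and $0<d'<d<\min(1,D)$. For a measure $\nu$ on $I$, let $[\nu]=\sup_Q\nu(Q)/|Q|^{d'}$, the supremum being over intervals. We claim the following.

\smallskip
\emph{Given $W_0$, a probability measure $\nu$ on $I$ whose density is a step function, and $\varepsilon>0$, there are a stage of cost less than $\varepsilon$ and another such measure $\nu'$ with these properties: $\supp\nu'\subset\supp\nu$, $[\nu']\le[\nu]+\varepsilon$, and the transfer matrix across the stage has norm at least $1/\varepsilon$ on $\supp\nu'$.}
\smallskip

We will use twice the following observation. If $\nu_i\to\nu$ weakly and $\nu_i(Q)\le C|Q|^d$ uniformly in $i$, then $\limsup[\nu_i]\le[\nu]$. Indeed, short intervals are handled by $d>d'$, and long ones by uniform convergence of the distribution functions.

Choose $I_0$ so that restricting $\nu$ to $I_0$ and normalizing changes $[\nu]$ very little. We may thus assume that $\nu=f\,d\eta$ is supported in $I_0$. With $p'=p+\epsilon$, take
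\begin{gather*}
\Delta\approx\delta^d,\qquad T\approx\delta^{-1-(p'-2)d},\qquad n\approx\delta^{-(p'-2)(1-d)},\\
\beta=\delta^{1-3\epsilon}/n,\qquad M\approx\delta^{-1+2\epsilon}.
\end{gather*}
Then $nT\approx\delta^{1-p'}$. The first two terms in \eqref{cost} are $\approx\delta^{2\epsilon-\kappa}$ and $\approx\delta^{\epsilon/2}$. Also $\lambda/\delta\approx\delta^{p'-1-(p'-2)d/2-3\epsilon}$, so
\[
\Delta^{-1}(\lambda/\delta)^\alpha\approx\delta^{(p-1)\alpha-d(1+(p-2)\alpha/2)+O(\epsilon)}.
\]
This tends to zero for small $\epsilon$, because $d<D$.

Let $G$ be the set of $\eta$ in the windows with $\dist(\arg a,\pi\Z)\le1/n$. By Lemma~\ref{Lsweep}, $G$ meets each window in $\approx\delta T$ intervals. They are spaced $\approx1/T$ apart and have length $\approx1/(nT)$, except possibly at the edges of the window. Let $\nu_\delta$ give mass $\Delta$ to each window, spread uniformly over its intersection with $G$. Each of the small intervals has mass $\lesssim\Delta/(\delta T)\approx(nT)^{-d}$. Therefore
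\[
\nu_\delta(Q)\lesssim\begin{cases}\min(1,nT|Q|)\,(nT)^{-d},&|Q|\le1/T,\\ \min(1,|Q|/\delta)\,\delta^d,&1/T\le|Q|\le\Delta,\\|Q|,&|Q|\ge\Delta,\end{cases}
\]
and so $\nu_\delta(Q)\lesssim|Q|^d$ in all cases. Moreover, $f\nu_\delta\to\nu$ weakly as $\delta\to0$. By the observation, the normalization $\nu''$ of $f\nu_\delta$ has $[\nu'']\le[\nu]+\varepsilon/2$ for small $\delta$.

The $n$-th power of $\bigl(\begin{smallmatrix}a&b\\\bar b&\bar a\end{smallmatrix}\bigr)$ has off-diagonal entry $b\,U_{n-1}(\Re a)$, where $U_{n-1}$ is the Chebyshev polynomial of the second kind. On $G$ we have $|\Re a|\ge\cos(1/n)$, so this entry has modulus $\gtrsim n\beta=\delta^{1-3\epsilon}$. Conjugation by $C$ changes the logarithm of the norm by $O(\Gamma)=o(\delta^{1-3\epsilon})$. Hence on $G$, the transfer matrix across one piece has entries $a_1,b_1$ with $|b_1|\ge\beta_1$, for a number $\beta_1\approx\delta^{1-3\epsilon}$.

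Follow each piece by a gap of the same length $\Lambda\in T\Z$, and let
\[
G'=\{\eta\in G\mid\dist(\eta\Lambda/2+\arg a_1,\pi\Z)\le\beta_1/2\}.
\]
On $G'$, half the trace of the transfer matrix across a piece and a gap has modulus at least
\[
(1+\beta_1^2)^{1/2}\cos(\beta_1/2)\ge\cosh(\beta_1/2).
\]
The matrix across the whole stage then has norm at least $e^{M\beta_1/2}$, and $M\beta_1\approx\delta^{-\epsilon}$.

Fix $\delta$ small, and let $\nu'$ be the normalized restriction of $\nu''$ to $G'$. As $\Lambda\to\infty$, these measures have uniformly bounded step densities and converge weakly to $\nu''$. The observation now proves the claim.

Take exponents $d'_i$ increasing to $\min(1,D)$, and devote infinitely many stages to each of them, with summable values of $\varepsilon$. For each $i$, the claim produces probability measures with nested compact supports and bounded $[\,\cdot\,]$. Let $\nu_\infty$ be a weak limit point. It satisfies $\nu_\infty(Q)\le C|Q|^{d'_i}$. At each point of its support, the transfer matrices across stages are unbounded, so $\eta^2/4\in S$. Hence $\dim S\ge d_i'$ for all $i$. The reverse inequality is Theorem~\ref{T1}(i).
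\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Take
\[
\Delta=(C_I+o(1))\delta,\qquad T\approx\delta^{-p+4\epsilon},\qquad n=1,\qquad\beta=\delta^\epsilon,\qquad M\approx\delta^{-3\epsilon}.
\]
The first two terms in \eqref{cost} tend to zero. So does
\[
\Delta^{-1}(\lambda/\delta)^\alpha\approx\delta^{(p-1)\alpha/2-1-\epsilon\alpha},
\]
for small $\epsilon$, because $(p-1)\alpha>2$. Since $\Gamma=o(\beta)$, the entries $a_1,b_1$ of the transfer matrix across a piece satisfy $\log|a_1|\approx\beta^2$ on the windows.

Precede the pieces by gaps whose lengths are independent and uniform on $\{T,2T,\dots,\Lambda T\}$. If $\eta T/\pi$ is irrational, then as $\Lambda\to\infty$ the rotation angles across the gaps converge in distribution to independent uniform angles. For such angles, the logarithmic growth of the vector $(1,1)^t$ across the stage is a sum of $M$ independent copies of $\log|a_1+b_1e^{i\theta}|$, with $\theta$ uniform. This variable has mean $\log|a_1|$ and variance
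\[
\frac12\sum_{k\ge1}k^{-2}|b_1/a_1|^{2k}\le2\log|a_1|.
\]
By Chebyshev's inequality, the sum exceeds $\frac12M\log|a_1|\approx\delta^{-\epsilon}$, except with probability $O(\delta^\epsilon)$. By Fatou's lemma and Fubini's theorem, we can therefore choose the gaps so that the logarithm of the norm across the stage is $\gtrsim\delta^{-\epsilon}$ on the windows, outside a set of measure $O(\delta^\epsilon)$.

Use each interval $I=[1/i,i]$, $i\ge2$, at infinitely many stages, taking $|I\setminus I_0|$ and $\delta$ small enough each time. For each such $I$ we obtain a sequence of stages and sets $G_m\subset I$ with two properties. The norm across the $m$-th of these stages is at least $m$ on $G_m$, and
\[
|G_m\cap Q|\ge(c_I/C_I)|Q|-1/m\quad\text{for all intervals }Q\subset I .
\]
Approximation by finite unions of intervals gives $\liminf_m|G_m\cap A|\ge(c_I/C_I)|A|$ for every measurable $A\subset I$.

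Suppose that $H$ had absolutely continuous spectrum. Since $V$ is bounded, \cite[Theorem 3.4C]{LS} would give a set $A$ of positive measure, contained in one of these intervals $I$, with
\[
\sup_{x,x'}\int_A\|\cT(x,x')\|\,d\eta<\infty .
\]
But the integral for the $m$-th stage is at least $m|G_m\cap A|\to\infty$, a contradiction.
\end{proof}

\end{document}
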